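# Bianchi quadrilaterals and cubes as preimages of constant null planes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burstall and Hertrich-Jeromin proved Bianchi's permutability theorem and a cube theorem for Ribaucour transforms of Legendre maps, and deduced the permutability theorem for submanifolds of any codimension. We derive all three results from one elementary identity. The bundle spanned by a map and $n$ permutable Ribaucour transforms maps to a fixed space $\mathbb R^{n,n}$, compatibly with inner products and derivatives. Every transform in the three theorems is then the preimage of a constant null $n$-plane.

## 1. Introduction

### Known results

Bianchi [Bi, §354] showed that two Ribaucour transforms of a surface generically determine two one-parameter families of surfaces, each member of one family being a Ribaucour transform of each member of the other. The families and their cross-ratio property are due to Demoulin (see [BH, §5]). Dajczer and Tojeiro [DT1, DT2] extended the theorem to arbitrary submanifolds. Ganzha and Tsarev [GT] proved a three-dimensional version, the cube theorem, for triply orthogonal systems. For orthogonal systems, permutability also follows from the discrete theory by a convergence theorem [BMS].

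The simplest general proofs that I know are the following two.

* **Burstall and Hertrich-Jeromin [BH]** work with Legendre maps and obtain the two families from a flat bundle of signature $(2,2)$. Their cube theorem needs a second argument. It uses unit normals to the six faces, a sign cocycle, twelve compatible sections along the edges and a closing computation. Their theorem for submanifolds needs a third. It uses the unit normal bundle, the Hodge splitting of a bundle of bivectors and the descent of two flat connections.

* **Dajczer, Florit and Tojeiro [DFT]** obtain generic cubes of every dimension for immersed Euclidean submanifolds. They extend the vectorial Ribaucour transformation of Liu and Mañas [LM], which has the form $f-\mathcal F\Omega^{-1}\varphi$; see [Do] for a discrete version. They compute how the normal connection and second fundamental form transform, and then prove a decomposition theorem by calculations with Schur complements.

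Ge [Ge] parametrises the families explicitly, building on [BH].

### What is new

The theorems below are those of [BH], with one hypothesis of the cube theorem removed. The contribution is the proof. Its new ingredient is the map $T$ of Section 3, with identity (4) and Proposition 1. This replaces both the second and third arguments of [BH]. It needs no matrix inverse, second fundamental form or decomposition theorem. The eighth vertex of the cube is given by three linear equations, and it is Legendre because a map into a fixed subspace has its derivative in that subspace.

I borrow two ideas. The matrix $\Omega$ is the light-cone form of the potential in [LM, Do, DFT]. The use of the two rulings of $\mathbb R^{2,2}$ is from [BH]. Their proof of Theorem A alone is already short, so the saving lies in Theorems B and C. Lemmas 2 and 4 are versions of criteria in [BH, Ge] and are proved here. The proofs assume only linear algebra and basic facts about closed forms and flat connections.

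## 2. Definitions and statements

All objects are smooth, and conditions on subbundles are meant at every point. Inner products are written $\langle\ ,\ \rangle$. A subspace is *null* if the inner product vanishes on it. We use repeatedly:

> **(N)** A null subspace of $\mathbb R^{m+2,q}$ has dimension at most $q$.

### Legendre maps

A *Legendre map* on a manifold $M$ is a rank 2 null subbundle $f\subset M\times\mathbb R^{m+2,2}$ with $\langle du,u'\rangle=0$ for all sections $u,u'$ of $f$.

Let $f,g$ be Legendre maps such that $L=f\cap g$ has rank one; $L$ is the enveloped sphere congruence. By (N), the bundle $(f+g)/L$ has signature $(1,1)$. It carries the metric connection defined by $\langle\nabla[v],[w]\rangle=\langle dv,w\rangle$. If this connection is flat, $(f,g)$ is a *Ribaucour pair*, and each map is a *Ribaucour transform* of the other.

Let $f_1,f_2$ be Ribaucour transforms of $f$ with $f_1\cap f_2=0$. By (N), this condition is equivalent to $f\cap f_1\ne f\cap f_2$. The bundle $V=f_1\oplus f_2$ contains $f$. It is nondegenerate, since by (N) a vector in its radical lies in both $f_1$ and $f_2$. Orthogonal projection of $d$ therefore gives a metric connection $\nabla$ on $V$.

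If $f_{12}$ is a Ribaucour transform of both $f_1$ and $f_2$, pointwise distinct from $f$, then $(f,f_1,f_{12},f_2)$ is a *Bianchi quadrilateral*. In this case $f\cap f_{12}=0$. Indeed, each of $f$ and $f_{12}$ is the sum of a line in $f_1$ and its annihilator in $f_2\cong f_1^*$, and distinct lines have distinct annihilators.

**Theorem A (permutability; [BH, Theorems 3.2 and 3.4]).** *Let $M$ be simply connected, and let $f_1,f_2$ be Ribaucour transforms of $f$ with $f_1\cap f_2=0$. These maps extend to a Bianchi quadrilateral if and only if $V=f_1\oplus f_2$ is flat. In that case there are Legendre maps $g_s,h_t\subset V$, for $s,t\in\mathbb RP^1$, such that*
$$g_\infty=f,\qquad h_0=f_1,\qquad h_\infty=f_2,$$
*and every $(g_s,h_t)$ is a Ribaucour pair. The possible fourth vertices $f_{12}$ are exactly the $g_s$ with $s\neq\infty$.*

**Theorem B (cube; [BH, Theorem 3.7]).** *On any manifold $M$, let $(f,f_i,f_{ij},f_j)$ be Bianchi quadrilaterals for $1\le i<j\le3$. Suppose that $f_3\not\subset f_1\oplus f_2$ and that any two of $f_{12},f_{13},f_{23}$ intersect in $0$. Then exactly one Legendre map $f_{123}$ is a Ribaucour transform of all of $f_{12},f_{13},f_{23}$. The three new faces of the cube are Bianchi quadrilaterals.*

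In [BH] it is also assumed that no $f_{ij}$ lies in the sum of the other two. It is remarked there, without proof, that this is redundant.

### Submanifolds

Two pointwise distinct immersions $F,\hat F:\Sigma^k\to S^{m+1}\subset\mathbb R^{m+2}$ *envelop a congruence of $k$-spheres* if
$$\operatorname{im}dF\oplus\mathbb R(\hat F-F)=\operatorname{im}d\hat F\oplus\mathbb R(\hat F-F).$$
Then $d\hat F=dF\circ r+\alpha\,(\hat F-F)$ for a unique endomorphism field $r$ and 1-form $\alpha$. Following [BH, §4], $(F,\hat F)$ is a *Ribaucour pair* if $r$ is symmetric for the metric induced by $F$.

**Theorem C (permutability for submanifolds; [BH, Theorem 5.8]).** *Let $\Sigma$ be simply connected. Let $F_1,F_2$ be pointwise distinct Ribaucour transforms of an immersion $F:\Sigma\to S^{m+1}$, with $[r_1,r_2]=0$. Then there are maps $G_s,H_t:\Sigma\to S^{m+1}$, for $s,t\in\mathbb RP^1$, such that:*

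1. *$G_\infty=F$, $H_0=F_1$ and $H_\infty=F_2$;*
2. *each $(G_s,H_t)$ is a Ribaucour pair wherever that notion is defined, that is, on the open set where the two maps are distinct and immersive;*
3. *for each $p\in\Sigma$, all the points $G_s(p),H_t(p)$ lie on one circle;*
4. *any four members of one family have constant cross-ratio, namely that of their parameters.*

The remaining points in (2) are treated through Legendre lifts, as in [BH]; see Section 6.

## 3. The construction

We treat both settings at once. Let $E=\mathbb R^{m+2,q}$ with $q=1$ or $2$. Call a rank $q$ null subbundle $f\subset M\times E$ *Legendre* if $\langle du,u'\rangle=0$ for all its sections. For $q=1$ this is automatic.

Fix such an $f$. Suppose we have maps $\xi_1,\dots,\xi_n:M\to E$, linearly independent modulo $f$, and functions $\Omega_{ij}$, such that
$$d\xi_i\perp f,\qquad \Omega_{ij}+\Omega_{ji}=\langle\xi_i,\xi_j\rangle,\qquad d\Omega_{ij}=\langle\xi_i,d\xi_j\rangle. \tag{1}$$

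Let $\mathbb R^{n,n}=\mathbb R^n\times\mathbb R^n$ carry the inner product $\langle(x,y),(x',y')\rangle=\sum_i(x_iy_i'+x_i'y_i)$. For $u\in E$ and $x\in\mathbb R^n$ put
$$J(u,x)=u+\sum_jx_j\xi_j,\qquad Z(u,x)=(x,y),\quad\text{where } y_i=\langle u,\xi_i\rangle+\sum_j\Omega_{ij}x_j .$$
Expanding both sides and using the second equation of (1) gives
$$\langle J(u,x),J(u',x')\rangle=\langle u,u'\rangle+\langle Z(u,x),Z(u',x')\rangle. \tag{2}$$

Now let $u$ be a section of $f$, let $x$ be a function, and put $\dot u=du+\sum_jx_j\,d\xi_j$. Then $\dot u\perp f$. The first and third equations of (1) give $dy_i=\langle\dot u,\xi_i\rangle+\sum_j\Omega_{ij}\,dx_j$. Hence
$$d\big(J(u,x)\big)=J(\dot u,dx),\qquad d\big(Z(u,x)\big)=Z(\dot u,dx). \tag{3}$$

Set $V=f\oplus\operatorname{span}(\xi_1,\dots,\xi_n)$, and define
$$T:V\to\mathbb R^{n,n},\qquad T\big(J(u,x)\big)=Z(u,x)\quad(u\in f).$$
We regard the components $x_i,y_i$ of $T$ as linear forms on $V$. Since $u$ and $\dot u$ are orthogonal to $f$, equations (2) and (3) yield the key identity: for all sections $v,w$ of $V$,
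$$\boxed{\ \langle v,w\rangle=\langle Tv,Tw\rangle,\qquad \langle dv,w\rangle=\langle d(Tv),Tw\rangle.\ } \tag{4}$$

Call two null $n$-planes $P,Q\subset\mathbb R^{n,n}$ *adjacent* if $\dim(P\cap Q)=n-1$.

**Proposition 1.**

(a) *For every null $n$-plane $P\subset\mathbb R^{n,n}$, the preimage $f_P=T^{-1}(P)$ is Legendre.*

(b) *If $P,Q$ are adjacent, then $f_P\cap f_Q$ has dimension at least $q-1$ at every point. Near any point where $f_P\ne f_Q$, there is a section $w$ of $f_Q$, nowhere in $f_P$, with $dw\perp f_P$.*

*Proof.* (a) The bundle $V$ has rank $n+q$ and $P$ has codimension $n$, so the fibres of $f_P$ have dimension at least $q$. They are null by (4), so by (N) they have dimension exactly $q$. Thus $f_P$ is the kernel of a bundle map $V\to\mathbb R^{n,n}/P$ of constant rank, and is a smooth subbundle. If $v,w$ are sections of $f_P$, then $d(Tv)$ and $Tw$ take values in the fixed null space $P$. By (4), $\langle dv,w\rangle=0$.

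(b) Let $\ell$ be a linear form on $Q$ with kernel $P\cap Q$. Then $f_P\cap f_Q$ is the kernel of $\ell\circ T$ on $f_Q$, which gives the dimension bound. Where $f_P\neq f_Q$, choose a local section $w$ of $f_Q$ with $\ell(Tw)=1$. Then $d(Tw)$ takes values in $\ker\ell\subset P$. By (4), $dw\perp f_P$. ∎

We use two collections of null planes. For $I\subset\{1,\dots,n\}$ there are the coordinate planes
$$P_I=\{\,y_i=0\text{ for }i\in I,\quad x_j=0\text{ for }j\notin I\,\}.$$
They are indexed by the vertices of an $n$-cube, and planes joined by an edge are adjacent.

For $n=2$ there are the two rulings of the quadric $x_1y_1+x_2y_2=0$:
$$A_s=\{y_1=sx_2,\ y_2=-sx_1\},\qquad B_t=\{x_2=tx_1,\ y_1=-ty_2\}\qquad(s,t\in\mathbb RP^1).$$
Here $A_\infty=P_\emptyset$, $A_0=P_{12}$, $B_0=P_1$ and $B_\infty=P_2$. Every $A_s$ is adjacent to every $B_t$.

## 4. Legendre maps

In this section $q=2$. The first lemma unwinds the definition of a Ribaucour pair.

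**Lemma 2.** *Let $f,g$ be Legendre maps such that $L=f\cap g$ has rank one. They form a Ribaucour pair if and only if, locally, $g$ has a section $\xi$, nowhere in $f$, with $d\xi\perp f$. If $M$ is simply connected, $\xi$ can then be chosen globally.*

*Proof.* By the Legendre conditions, the connection on $(f+g)/L$ preserves the null lines $f/L$ and $g/L$. These lines are dual to each other, so the connection is flat if and only if $g/L$ is flat. This means that $g/L$ has a nowhere zero parallel section $[\xi]$ locally, and globally if $M$ is simply connected. Since $d\xi\perp g$ always holds, $[\xi]$ is parallel exactly when $d\xi\perp f$. ∎

Proposition 1 therefore says that **for adjacent $P,Q$, the maps $f_P,f_Q$ form a Ribaucour pair wherever they are distinct.** It remains to recognise the given maps among the $f_P$.

**Lemma 3.** *Let $f_1,\dots,f_n$ be Ribaucour transforms of $f$, with sections $\xi_i$ as in Lemma 2 that are independent modulo $f$.*

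(a) *For any $\Omega$ satisfying (1), we have $f_{P_\emptyset}=f$ and $f_{P_i}=f_i$.*

(b) *Given Bianchi quadrilaterals $(f,f_i,f_{ij},f_j)$ for all $i<j$, there is an $\Omega$ satisfying (1) with $f_{P_{ij}}=f_{ij}$ for all $i<j$.*

*Proof.* (a) The equations $x=0$ define $f$. Since $\xi_i$ is null, $\Omega_{ii}=0$. A vector of $f_i$ has the form $u+x_i\xi_i$ with $u\in f\cap f_i$, so it has $y_i=\langle u,\xi_i\rangle=0$. Hence $f_i\subset f_{P_i}$, and the ranks agree.

(b) Write $f_{ji}=f_{ij}$. Since $f\cap f_{ij}=0$, the line $f_i\cap f_{ij}$ has a unique section $\sigma_{ij}$ with $\sigma_{ij}-\xi_i\in f$. Put
$$\Omega_{ii}=0,\qquad \Omega_{ij}=\langle\sigma_{ij},\xi_j\rangle\quad(i\ne j).$$
The diagonal cases of (1) hold because $\xi_i$ is null. For $i\neq j$, since $f$ and $f_{ij}$ are null,
$$0=\langle\sigma_{ij}-\xi_i,\ \sigma_{ji}-\xi_j\rangle=\langle\xi_i,\xi_j\rangle-\Omega_{ij}-\Omega_{ji}.$$
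Both $d\sigma_{ij}$ and $d\xi_j$ are orthogonal to $f$, and $f_{ij}$ is Legendre, so
$$d\Omega_{ij}=\langle d\sigma_{ij},\xi_j\rangle+\langle\sigma_{ij},d\xi_j\rangle=\langle d\sigma_{ij},\sigma_{ji}\rangle+\langle\xi_i,d\xi_j\rangle=\langle\xi_i,d\xi_j\rangle .$$
This proves (1). On $\sigma_{ij}$ we have $x_i=1$, all other $x_l=0$, and
$$y_i=\langle\sigma_{ij}-\xi_i,\xi_i\rangle=0,\qquad y_j=\langle\sigma_{ij}-\xi_i,\xi_j\rangle+\Omega_{ji}=0 .$$
So $f_{P_{ij}}$ contains $\sigma_{ij}$, and likewise $\sigma_{ji}$. These two sections are independent and span $f_{ij}$. ∎

### Proof of Theorem B

Work locally, and choose $\xi_1,\xi_2,\xi_3$ by Lemma 2. They are independent modulo $f$, because $f_1+f_2+f_3$ has rank 5. Take $\Omega$ from Lemma 3(b), and define
$$f_{123}=f_{P_{123}}=\{v\in V:\ y_1=y_2=y_3=0\}.$$
By Proposition 1, $f_{123}$ is Legendre and meets each $f_{ij}$ nontrivially at every point. It nowhere equals one of the $f_{ij}$, since that one would then meet the other two. Hence it is a Ribaucour transform of all three.

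For uniqueness, let $g$ be any 2-plane meeting all three $f_{ij}$ nontrivially at some point of $M$. Since $f_{12}\cap f_{13}=0$, we have $g\subset f_{12}\oplus f_{13}$. So $g\subset V$ and $y_1$ vanishes on $g$. In the same way $y_2$ and $y_3$ vanish on $g$, so $g=f_{123}$ at that point. In particular, the local solutions agree on overlaps and define $f_{123}$ on all of $M$.

Finally, $x=0$ on $f_1\cap f_{23}$, so $f_1\cap f_{23}\subset f\cap f_{23}=0$. As $f_{123}$ does meet $f_{23}$, it is pointwise distinct from $f_1$. Thus $(f_1,f_{12},f_{123},f_{13})$ is a Bianchi quadrilateral, and by symmetry so are the other two new faces. ∎

### Proof of Theorem A

Choose global $\xi_1,\xi_2$ by Lemma 2, so that $f_1\oplus f_2=f\oplus\operatorname{span}(\xi_1,\xi_2)$. We first show that either condition in the theorem gives a solution $\Omega$ of (1).

If a Bianchi quadrilateral exists, this is Lemma 3(b). Suppose instead that $V$ is flat. Each $\nabla\xi_i$ takes values in the null bundle $V\cap f^\perp=f$, so
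$$d\langle\xi_1,d\xi_2\rangle=\langle\nabla\xi_1\wedge\nabla\xi_2\rangle+\langle\xi_1,R^\nabla\xi_2\rangle=0 .$$
Then (1) is solved by
$$\Omega_{11}=\Omega_{22}=0,\qquad \Omega_{12}=\int\langle\xi_1,d\xi_2\rangle,\qquad \Omega_{21}=\langle\xi_1,\xi_2\rangle-\Omega_{12}. \tag{5}$$

Now let $\Omega$ be any solution of (1). Since $V$ is nondegenerate of rank 4, identity (4) shows that $T$ is a fibrewise isomorphism onto $\mathbb R^{2,2}$ carrying $\nabla$ to $d$. So $V$ is flat. Put $g_s=f_{A_s}$ and $h_t=f_{B_t}$. Distinct planes have pointwise distinct preimages, so every $(g_s,h_t)$ is a Ribaucour pair. Lemma 3(a) identifies $g_\infty,h_0,h_\infty$, and each $g_s$ with $s\ne\infty$ completes a Bianchi quadrilateral.

By Lemma 3(b), any fourth vertex is given by $y_1'=y_2'=0$ for some solution $\Omega'$ of (1). Equations (1) force $\Omega'_{12}=\Omega_{12}-s$ and $\Omega'_{21}=\Omega_{21}+s$ for a constant $s$. Then $y_1'=y_1-sx_2$ and $y_2'=y_2+sx_1$, so that vertex is $g_s$. ∎

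## 5. Submanifolds

Now take $q=1$ and $M=\Sigma$. Write $E=\mathbb R^{m+2}\oplus\mathbb R\tau_0$ with $\langle\tau_0,\tau_0\rangle=-1$. A map $F:\Sigma\to S^{m+1}$ corresponds to the null line bundle spanned by its *lift* $\phi=F+\tau_0$, and every null line bundle arises in this way. Lifts of distinct points are never orthogonal.

**Lemma 4.** *Let $F,\hat F$ envelop a congruence of $k$-spheres, and let $\phi,\hat\phi$ be their lifts. They form a Ribaucour pair if and only if, locally, some nowhere zero multiple $\xi=\lambda\hat\phi$ has $d\xi\perp\phi$. Such a $\xi$ satisfies*
$$d\xi=\lambda\,(d\phi\circ r-\alpha\phi), \tag{6}$$
*and it can be chosen globally if $\Sigma$ is simply connected.*

*Proof.* The form $\eta=d\hat\phi-\alpha\hat\phi=d\phi\circ r-\alpha\phi$ is orthogonal to $\phi$, and $d\eta=\alpha\wedge\eta-(d\alpha)\hat\phi$. Hence
$$0=d\langle\phi,\eta\rangle=\langle dF\wedge(dF\circ r)\rangle-\langle\phi,\hat\phi\rangle\,d\alpha .$$
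So $r$ is symmetric exactly when $\alpha$ is closed. On the other hand,
$$d(\lambda\hat\phi)=\lambda\eta+(d\lambda+\lambda\alpha)\hat\phi$$
is orthogonal to $\phi$ exactly when $\alpha=-d\log|\lambda|$. All the claims follow. ∎

### Proof of Theorem C

Let $f=\mathbb R\phi$, and choose $\xi_i=\lambda_i(F_i+\tau_0)$ by Lemma 4. Three distinct points of a sphere are not collinear, so $\phi,\xi_1,\xi_2$ are independent. By (6),
$$d\langle\xi_1,d\xi_2\rangle=\lambda_1\lambda_2\,\langle (dF\circ r_1)\wedge(dF\circ r_2)\rangle=0,$$
because $r_1,r_2$ are symmetric and commute. So (5) solves (1). By Proposition 1, $f_{A_s}$ and $f_{B_t}$ are null line bundles on $\Sigma$. Let $G_s$ and $H_t$ be the corresponding maps to the sphere.

*Part 1.* We have $T\phi\in P_\emptyset$. Also $T\xi_i\in P_i$, because $\Omega_{ii}=0$.

*Part 2.* Put $P=A_s$ and $Q=B_t$, and let $\psi,\chi$ be the lifts of $G_s,H_t$. Fix a point where these maps are distinct and immersive. At that point set
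$$W=\mathbb R\phi\oplus\operatorname{im}d\phi,\qquad S=\{(u,x)\in W\times\mathbb R^n:\ Z(u,x)\in P+Q\}.$$
By (6), each $d\xi_i$ takes values in $W$. So (3) shows that $J(S)$ contains $\psi$, $\chi$, $\operatorname{im}d\psi$ and $\operatorname{im}d\chi$.

Impose on $S$ the $k$ linear conditions $u\in\mathbb R\phi$ and the two linear conditions $Z(u,x)\in P\cap Q$. What remains is isomorphic to $f_P\cap f_Q=0$. Hence $\dim S\le k+2$.

The spaces $\operatorname{span}(\psi,\chi)+\operatorname{im}d\psi$ and $\operatorname{span}(\psi,\chi)+\operatorname{im}d\chi$ both have dimension $k+2$, so both equal $J(S)$. Intersecting with $\tau_0^\perp$ gives the enveloping condition for $G_s,H_t$. Proposition 1(b) and Lemma 4 now show that the pair is Ribaucour.

*Part 3.* All the lines $f_P$ lie in the rank 3 bundle $V$. The null lines of $V(p)$ form the circle through $F(p),F_1(p),F_2(p)$.

*Part 4.* Put $c_i=\langle\phi,\xi_i\rangle\neq0$. Cross-ratios on the circle may be computed by stereographic projection from its point $F(p)$, that is, in the coordinate $x_2/x_1$. The point $F(p)$ itself receives the value $-c_1/c_2$ belonging to its tangent line $\phi^\perp$.

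The vector $a\phi+x_1\xi_1+x_2\xi_2$ has $y_1=ac_1+\Omega_{12}x_2$ and $y_2=ac_2+\Omega_{21}x_1$. The equations of $B_t$ and $A_s$ therefore give
$$\frac{x_2}{x_1}=t\quad\text{at }H_t(p),\qquad \frac{x_2}{x_1}=-\frac{c_1\,(s+\Omega_{21})}{c_2\,(s-\Omega_{12})}\quad\text{at }G_s(p).$$
These formulas also hold when the point is $F(p)$, which occurs for $t=-c_1/c_2$ and for $s=\infty$. Both are invertible Möbius functions of the parameter, since $\Omega_{12}+\Omega_{21}=\langle\xi_1,\xi_2\rangle\ne0$. So they preserve cross-ratios. ∎

## 6. Two complements

**Legendre lifts in Theorem C.** Let $M$ be the unit normal bundle of $F$, with tautological normal $\nu$. Adjoin a second unit timelike vector $\tau_1$, and let $f=\operatorname{span}(\phi,\nu+\tau_1)$ be the Legendre lift of $F$. By (6), the pull-backs of $\xi_1,\xi_2,\Omega$ satisfy (1) for this $f$. The new map $T$ restricts to the old one on $V\cap\tau_1^\perp=\operatorname{span}(\phi,\xi_1,\xi_2)$.

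Proposition 1 thus gives Legendre maps $f_{A_s},f_{B_t}$ on all of $M$, whose point maps $f_P\cap\tau_1^\perp$ are the pull-backs of $G_s,H_t$. They form Ribaucour pairs wherever they are distinct, whether or not the point maps are immersive. As in Theorem A, they are distinct wherever the lifts $f_1=f_{B_0}$ and $f_2=f_{B_\infty}$ satisfy $f_1\cap f_2=0$.

This last condition is the setting of [BH, §5], where it is said to follow from $F_1\neq F_2$. In fact it fails at every normal $\nu$ with $\langle\nu,\ \xi_1/c_1-\xi_2/c_2\rangle=0$, since there $f\cap f_1=f\cap f_2$. In codimension at least two, such normals exist over every point. The proof of Theorem C above does not use the condition.

**Higher cubes.** Proposition 1 and Lemma 3 hold for every $n$. Suppose that $f_1+\dots+f_n$ has rank $n+2$ and that Bianchi quadrilaterals $(f,f_i,f_{ij},f_j)$ are given for all $i<j$. Locally, the $2^n$ Legendre maps $f_{P_I}$ then extend the given maps to an $n$-cube. Each edge is a Ribaucour pair wherever its ends are distinct. No induction on $n$ is needed.

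## References

[Bi] L. Bianchi, *Lezioni di geometria differenziale*, 3rd ed., Zanichelli, Bologna, 1923.

[BMS] A. I. Bobenko, D. Matthes and Yu. B. Suris, Discrete and smooth orthogonal systems: $C^\infty$-approximation, *Int. Math. Res. Not.* (2003), 2415–2459.

[BH] F. E. Burstall and U. Hertrich-Jeromin, The Ribaucour transformation in Lie sphere geometry, *Differential Geom. Appl.* 24 (2006), 503–520; arXiv:math/0407244. Statements and numbering are quoted from the arXiv version.

[DFT] M. Dajczer, L. A. Florit and R. Tojeiro, The vectorial Ribaucour transformation for submanifolds and applications, *Trans. Amer. Math. Soc.* 359 (2007), 4977–4997; arXiv:math/0508217.

[DT1] M. Dajczer and R. Tojeiro, An extension of the classical Ribaucour transformation, *Proc. London Math. Soc.* 85 (2002), 211–232.

[DT2] M. Dajczer and R. Tojeiro, Commuting Codazzi tensors and the Ribaucour transformation for submanifolds, *Results Math.* 44 (2003), 258–278.

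[Do] A. Doliwa, Quadratic reductions of quadrilateral lattices, *J. Geom. Phys.* 30 (1999), 169–186; arXiv:solv-int/9802011.

[GT] E. I. Ganzha and S. P. Tsarev, An algebraic superposition formula and the completeness of Bäcklund transformations of (2+1)-dimensional integrable systems, *Russian Math. Surveys* 51 (1996), 1200–1202.

[Ge] J. Ge, A note on Ribaucour transformations in Lie sphere geometry, arXiv:1303.1862.

[LM] Q. P. Liu and M. Mañas, Vectorial Ribaucour transformations for the Lamé equations, *J. Phys. A* 31 (1998), L193–L200; arXiv:solv-int/9710014.
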